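\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\CR}{{\mathcal{R}}}
\newcommand{\tens}{\otimes}
\newcommand{\utens}{\mathbin{\underline{\otimes}}}
\newcommand{\id}{{\rm id}}
\newcommand{\extd}{{\rm d}}
\newcommand{\del}{{\partial}}

\begin{document}

\title[Complex structure on braided planes]{Complex structure on braided planes by generators and relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{noncommutative geometry, Nichols algebra, Dolbeault complex}
\subjclass[2020]{Primary 58B32; 16T05, 81R50}

\begin{abstract}
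We give a short proof of the theorem of Beggs and Majid that the braided plane $B_+(V)$ of a unitary comodule $V$ carries a $*$-differential calculus which is a factorisable Dolbeault double complex. We present the algebra of forms as a quotient of the free algebra on three copies of $V$, and check that $*$ and $\bar\del$ respect the relations. This treats all degrees at once and uses no coproduct, no braid diagrams and no previously constructed calculus. It also gives a universal property of the double complex, and applies in Abelian strong braided bar categories of real type with exact tensor product.
\end{abstract}
\maketitle

\section{Introduction}

For real $q$, the quantum plane $\C_q^2$ is a $*$-algebra with relation $z^*z=qzz^*$, but for generic $q$ this involution does not extend to its usual 2-dimensional differential calculus. Beggs and Majid \cite{BM} resolved the difficulty by doubling the forms while keeping the coordinate algebra. Their solution works for the braided plane, or Nichols--Woronowicz algebra, $B_+(V)$ of any unitary comodule $V$ over a coquasitriangular Hopf $*$-algebra of real type. Namely, by \cite[Thm.~3.3]{BM}, the braided super tensor product
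\[ \Omega=\Lambda(V)\utens B_+(V)\utens\Lambda(V) \]
is a $*$-calculus and the factorisable Dolbeault double complex of a quantum complex structure. Our purpose is to give a simpler proof of this.

The proof in \cite{BM}, the only one known to us, defines $\del,\bar\del$ and $*$ by formulae on the vector space $\Omega$, and must then show that they are compatible with the product and with each other. It takes as input the braided Hopf algebra structure of $B_+(V)$, the compatibility of this with $*$ \cite[Prop.~2.110]{QRG}, and the one-sided calculus of \cite{Ma:hod}, \cite[Prop.~2.78]{QRG} together with its mirror image. Diagrammatic calculations then give the Leibniz rules, the anticommutation of $\del,\bar\del$ and the compatibility of $*$ with the bimodule structure.

We start instead from the free algebra on symbols $\del v,v,\bar\del v$, where a derivation or an involution can be prescribed at will on generators. The relations of $\Omega$ are those of $B_+(V)$ together with five quadratic families, all given by the one formula (\ref{rel}). The involution permutes these families, and $\bar\del$ sends each to another or to zero. The relations of $B_+(V)$ are handled by two elementary facts about the symmetric group. Nothing further has to be checked for $\del$, which we define as $*\bar\del*$, and the identities of a double complex hold because they hold on generators. None of the structural results listed above is needed.

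The ingredients have a long history. Calculi defined by $R$-matrix relations between coordinates and differentials go back to Pusz and Woronowicz \cite{PW} and Wess and Zumino \cite{WZ}. The method of descending a differential from a free algebra is standard, see for example \cite{BK} and, closest to our use of it, \cite{SSV}. Woronowicz \cite{Wor} used reversal of tensor factors to put a $*$ on his exterior algebra. The factorisation of the braided factorial in (\ref{fact}) is the simplest case of Majid's braided binomial theorem \cite{Ma:fre,Ma:hod}. That conjugation can exchange two calculi is familiar for quantum Euclidean spaces \cite{OZ}, and real calculi were obtained in \cite{CHMW,FM} by doubling the coordinate algebra as well. The algebra $\Omega$ and the theorem are due to Beggs and Majid, and our Lemma~\ref{lemfac} on factorisability is a shortened form of their argument. What we add is the reduction of the rest of the theorem to the three calculations (\ref{starrel})--(\ref{dK}).

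The paper is organised as follows. Section~\ref{secpre} fixes the definitions. Section~\ref{secdolb} proves the main result, Theorem~\ref{thm}, checks that our maps are those of \cite{BM}, and gives a universal property and the example of $\C_q^2$. Remark~\ref{remsurj} explains why `calculus' in the theorem cannot include the axiom that $\Omega^1$ is generated by the image of $\extd$. Section~\ref{seccat} passes from comodules to other braided categories.

\section{Preliminaries}\label{secpre}

Let $(H,\CR)$ be a coquasitriangular Hopf $*$-algebra over $\C$ of real type, meaning that $\overline{\CR(g,h)}=\CR(h^*,g^*)$. We write right coactions as $x\mapsto x^{(0)}\tens x^{(1)}$. Right $H$-comodules form a braided category, with invertible braiding
\[ \Psi_{X,Y}(x\tens y)=y^{(0)}\tens x^{(0)}\,\CR(x^{(1)},y^{(1)}). \]
We fix a {\em unitary} comodule $V$, that is, one with an antilinear involution $*$ such that the coaction sends $v^*$ to $v^{(0)*}\tens v^{(1)*}$. It need not be finite-dimensional. Put $\Psi=\Psi_{V,V}$, and let $\Psi_k$ be $\Psi$ acting in places $k,k+1$ of $V^{\tens n}$. Let $\dagger$ be the antilinear involution of $V^{\tens n}$ which reverses the factors and applies $*$ to each. Then
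\[ \dagger\Psi(u\tens v)=u^{(0)*}\tens v^{(0)*}\,\CR(v^{(1)*},u^{(1)*})=\Psi(v^*\tens u^*), \]
and hence
\begin{equation}\label{psidag}
\dagger\,\Psi_k=\Psi_{n-k}\,\dagger\quad\text{on } V^{\tens n}.
\end{equation}

For a permutation $\sigma\in S_n$ with reduced expression $s_{k_1}\cdots s_{k_l}$, where $s_k=(k,k+1)$, put $\Psi_\sigma=\Psi_{k_1}\cdots\Psi_{k_l}$. This is well defined since any two reduced expressions are connected by braid relations. The braided factorial is $[n]!=\sum_{\sigma\in S_n}\Psi_\sigma$, and we set $K_n=\ker[n]!$, so that $K_0=K_1=0$. The sum of the $K_n$ is an ideal of the tensor algebra $TV$, see \cite[Sec.~2.2]{Ma:hod}, and the algebras in the theorem are by definition
\[ B=B_+(V)=\frac{TV}{\oplus_n K_n},\qquad \Lambda=\Lambda(V)=\frac{TV}{\langle{\rm Im}(\id+\Psi)\rangle}. \]

\begin{lemma}\label{lemK}
Let $D_n=\id+\Psi_{n-1}+\Psi_{n-1}\Psi_{n-2}+\cdots+\Psi_{n-1}\cdots\Psi_1$. Then $\dagger K_n=K_n$ and $D_nK_n\subseteq K_{n-1}\tens V$ for $n\ge1$.
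\end{lemma}
\begin{proof}
Both claims follow from
\begin{equation}\label{fact}
\dagger\,[n]!=[n]!\,\dagger,\qquad [n]!=([n-1]!\tens\id)D_n.
\end{equation}
The first identity holds by (\ref{psidag}), as $s_k\mapsto s_{n-k}$ is an automorphism of $S_n$ preserving reduced expressions. The second holds because each $\sigma\in S_n$ is uniquely $\tau\cdot s_{n-1}\cdots s_k$ with $\tau\in S_{n-1}$ and $1\le k\le n$, and the lengths of the two factors add. (The second factor is empty for $k=n$.)
\end{proof}

The braided super tensor product $A\utens C$ of graded comodule algebras is $A\tens C$ with product
\[ (a\tens c)(a'\tens c')=(-1)^{|c||a'|}\,a\,\Psi_{C,A}(c\tens a')\,c'. \]
It is again a graded comodule algebra, and $\utens$ is associative \cite{Ma:book}. We grade $\Lambda$ by tensor degree, place $B$ in degree $0$, and set
\[ \Omega=\Lambda\utens B\utens\Lambda,\qquad \Omega^{p,q}=\Lambda^p\tens B\tens\Lambda^q. \]
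The three factors are subalgebras, which we call $\Lambda_-,B,\Lambda_+$, and $\omega\tens b\tens\eta$ is the product $\omega_-b\,\eta_+$ of its entries. We mostly omit the symbol $\wedge$.

Finally, a {\em graded involution} of a graded algebra is an antilinear, degree-preserving involution with $(\xi\zeta)^*=(-1)^{|\xi||\zeta|}\zeta^*\xi^*$. A {\em graded derivation} is a linear map $\delta$ of degree $1$ with $\delta(\xi\zeta)=(\delta\xi)\zeta+(-1)^{|\xi|}\xi\,\delta\zeta$. A {\em $*$-differential calculus} over $B$ means here, as in the proof of \cite[Thm.~3.3]{BM}, a differential graded algebra with $B$ in degree $0$ and a graded involution commuting with $\extd$. It is the {\em Dolbeault double complex of a quantum complex structure} if its grading comes from an algebra bigrading with $(\Omega^{p,q})^*=\Omega^{q,p}$ and $\extd=\del+\bar\del$, where $\del,\bar\del$ have bidegrees $(1,0),(0,1)$. In the language of \cite{BS}, \cite[Chap.~7]{QRG}, the integrable almost complex structure is then the derivation acting by $\mathrm{i}(p-q)$ on $\Omega^{p,q}$. The complex is {\em factorisable} if the bimodule maps
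\begin{equation}\label{facmaps}
\Omega^{p,0}\tens_B\Omega^{0,q}\to\Omega^{p,q},\qquad \Omega^{0,q}\tens_B\Omega^{p,0}\to\Omega^{p,q}
\end{equation}
given by the product are bijective for all $p,q$.

\section{Factorisable Dolbeault complex from the free algebra}\label{secdolb}

Take three copies $V_i$ of $V$ with labels $i=-1,0,1$, which we abbreviate to $-,0,+$ in subscripts. Give them bidegrees $(1,0),(0,0),(0,1)$ respectively, and let
\[ F=T(V_-\oplus V_0\oplus V_+). \]
For $t\in V^{\tens n}$, we write $t_{i_1\cdots i_n}$ for its copy in $V_{i_1}\tens\cdots\tens V_{i_n}\subseteq F$. Let $I$ be the ideal generated by the elements $t_{0\cdots0}$ with $t\in K_n$, $n\ge2$, and the elements
\begin{equation}\label{rel}
r_{ij}(t)=t_{ij}-(-1)^{ij}(\Psi t)_{ji},\qquad t\in V\tens V,\quad i\ge j,\quad (i,j)\ne(0,0).
\end{equation}

\begin{proposition}\label{proppres}
Sending $V_-,V_0,V_+$ to the generators of $\Lambda_-,B,\Lambda_+$ gives an isomorphism $F/I\cong\Omega$ of bigraded comodule algebras.
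\end{proposition}
\begin{proof}
The elements $r_{--}(t)$, $t_{0\cdots0}$ and $r_{++}(t)$ are the defining relations of the three factors, and the $r_{ij}(t)$ with $i>j$ vanish in $\Omega$ by the definition of $\utens$. So we have an algebra map $\pi:F/I\to\Omega$. We also have algebra maps from the three factors to $F/I$, and their product is a linear map $\mu:\Omega\to F/I$ with $\pi\mu=\id$. The relations with $i>j$ let us sort the labels of any word into the order $-,0,+$. Hence $\mu$ is onto, and so inverse to $\pi$.
\end{proof}

\begin{lemma}[{cf.\ \cite[Cor.~3.2]{BM}}]\label{lemfac}
The maps (\ref{facmaps}) are bijective.
\end{lemma}
\begin{proof}
The products $\Lambda_-^p\tens B\to\Omega^{p,0}$ and $\Lambda_+^q\tens B\to\Omega^{0,q}$ are right $B$-module maps. They are bijective, being $\id$ and $\Psi_{\Lambda^q,B}$. They therefore identify the maps (\ref{facmaps}) with the products $\Lambda_-^p\tens\Omega^{0,q}\to\Omega^{p,q}$ and $\Lambda_+^q\tens\Omega^{p,0}\to\Omega^{p,q}$. These are $\id$ and $(-1)^{pq}\Psi_{\Lambda^q,\Lambda^p\tens B}$, which are bijective too.
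\end{proof}

\begin{theorem}[{cf.\ \cite[Thm.~3.3]{BM}}]\label{thm}
Let $V$ be a unitary right $H$-comodule. Then $\Omega$ has a unique graded involution $*$ and unique graded derivations $\del,\bar\del$ such that
\begin{equation}\label{gens}
(v_i)^*=(v^*)_{-i},\qquad \del v_0=v_-,\qquad \bar\del v_0=v_+,\qquad \del v_\pm=\bar\del v_\pm=0
\end{equation}
for all $v\in V$. With these, $B_+(V)$ is a $*$-algebra and $(\Omega,\extd=\del+\bar\del)$ is a $*$-differential calculus over it, which is the factorisable Dolbeault double complex of a quantum complex structure.
\end{theorem}
\begin{proof}
Uniqueness holds as the $v_i$ generate $\Omega$. Since $F$ is free, (\ref{gens}) defines on it a graded derivation $\bar\del$ and a graded involution $*$. The latter is
\begin{equation}\label{starF}
(t_{i_1\cdots i_n})^*=(-1)^{m(m-1)/2}(\dagger t)_{-i_n,\dots,-i_1},
\end{equation}
where $m$ is the number of nonzero labels. Both maps descend to $\Omega=F/I$ provided they send the generators of $I$ into $I$, which we now check.

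For $*$, we have by (\ref{starF}) and $\dagger\Psi=\Psi\dagger$ that
\begin{equation}\label{starrel}
r_{ij}(t)^*=(-1)^{ij}\,r_{-j,-i}(\dagger t),\qquad (t_{0\cdots0})^*=(\dagger t)_{0\cdots0}.
\end{equation}
The first lies in $I$ as $-j\ge-i$, and the second lies in $I$ for $t\in K_n$ by Lemma~\ref{lemK}.

Next, $\bar\del$ kills $r_{++}(t),r_{+-}(t),r_{--}(t)$, as these contain no label $0$. On the other two quadratic families,
\begin{equation}\label{drel}
\begin{aligned}
\bar\del\, r_{+0}(t)&=-t_{++}-(\Psi t)_{++}=-r_{++}(t),\\
\bar\del\, r_{0-}(t)&=t_{+-}+(\Psi t)_{-+}=r_{+-}(t).
\end{aligned}
\end{equation}
Lastly, the relation $r_{+0}$ moves a label $+$ from place $k$ past a label $0$ in place $k+1$ at the cost of applying $\Psi_k$. So for $t\in V^{\tens n}$,
\begin{equation}\label{dK}
\bar\del\, t_{0\cdots0}=t_{+0\cdots0}+t_{0+0\cdots0}+\cdots+t_{0\cdots0+}\equiv (D_nt)_{0\cdots0+}\pmod I.
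\end{equation}
If $t\in K_n$ then $D_nt\in K_{n-1}\tens V$ by Lemma~\ref{lemK}, and this lies in $I$.

Thus $*$ and $\bar\del$ are defined on $\Omega$. By (\ref{starF}), $*$ exchanges $\Omega^{p,q}$ and $\Omega^{q,p}$, and in particular makes $B=\Omega^{0,0}$ a $*$-algebra. Put $\del=*\bar\del*$. As the conjugate of a graded derivation by a graded involution, this is a graded derivation. It has bidegree $(1,0)$ and the values in (\ref{gens}), and $\extd=\del+\bar\del$ commutes with $*$. The operators $\del^2$, $\bar\del^2$ and $\del\bar\del+\bar\del\del$ are ordinary derivations which vanish on the generators, so they are zero and $\extd^2=0$. Factorisability is Lemma~\ref{lemfac}.
\end{proof}

The structure is $H$-covariant. Indeed, on generators $\del,\bar\del$ commute with the coaction and the coaction is unitary, and both properties pass to products. It is also exactly the structure of \cite{BM}. The formulae there use the projection $\varpi:B\to V$ to tensor degree $1$ and the algebra map $\Delta:B\to B\utens B$ with $\Delta v=v\tens1+1\tens v$, which we need only for this comparison.

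\begin{corollary}\label{corsame}
For $\omega\in\Lambda^p$, $b\in B$ and $\eta\in\Lambda^q$,
\begin{gather*}
\del b=(\varpi\tens\id)\Delta b,\qquad \bar\del b=(\id\tens\varpi)\Delta b,\\
\del(\omega_-b\,\eta_+)=(-1)^p\omega_-(\del b)\eta_+,\qquad \bar\del(\omega_-b\,\eta_+)=(-1)^p\omega_-(\bar\del b)\eta_+,\\
(\omega\tens b\tens\eta)^*=(-1)^{pq}\,\eta^*\tens b^*\tens\omega^*,
\end{gather*}
where $*$ is induced by $\dagger$ on $B$ and by $(-1)^{m(m-1)/2}\dagger$ on $\Lambda^m$.
\end{corollary}
\begin{proof}
If $b$ is a product of elements $v\in V$ then $\Delta b$ is the corresponding product of the $v\tens1+1\tens v$. Applying $\id\tens\varpi$ keeps the terms in which $1\tens v$ is chosen exactly once, and their sum is the Leibniz expansion of $\bar\del b$ in $\Omega^{0,1}=B\tens V$. Likewise $\varpi\tens\id$ keeps those in which $v\tens 1$ is chosen exactly once, giving $\del b$. The second line is the Leibniz rule, as $\del,\bar\del$ vanish on $\Lambda_\pm$. The third is (\ref{starF}).
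\end{proof}

The calculations in the theorem also show that all the quadratic relations are forced by the bimodule relations of $\Omega^{0,1}$.

\begin{corollary}\label{coruniv}
Let $\Omega'$ be the Dolbeault double complex of any quantum complex structure over the $*$-algebra $B$ in which
\[ (\bar\del u)v=\cdot\,(\id\tens\bar\del)\Psi(u\tens v),\qquad \bar\del\del v=0 \]
for all $u,v\in V$. Then $\id_B$ extends uniquely to an algebra map $\Omega\to\Omega'$ commuting with $*,\del,\bar\del$.
\end{corollary}
\begin{proof}
We must send $v_-,v_0,v_+$ to $\del v,v,\bar\del v$. The resulting algebra map $F\to\Omega'$ commutes with $*$ and $\bar\del$ because it does so on generators, and hence it commutes with $\del=*\bar\del*$. Its kernel contains the relations of $B$ and the family $r_{+0}$. By (\ref{starrel}) and (\ref{drel}), it then contains in turn $r_{0-}$, $r_{+-}$, $r_{++}$ and $r_{--}$.
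\end{proof}

\begin{example}
For $\C_q^2$ with $q>0$, the comodule $V$ of \cite[Lem.~2.1]{BM} has basis $z,z^*$, and the family $r_{+0}$ reads
\begin{gather*}
(\bar\del z)z=q^2z\,\bar\del z,\qquad (\bar\del z^*)z^*=q^2z^*\bar\del z^*,\qquad (\bar\del z)z^*=qz^*\bar\del z,\\
(\bar\del z^*)z=qz\,\bar\del z^*+(q^2-1)z^*\bar\del z.
\end{gather*}
The other relations of the calculus follow by applying $*$ and $\bar\del$. For instance, applying $*$ and then $\bar\del$ to the last one gives
\begin{gather*}
z^*\del z=q(\del z)z^*+(q^2-1)(\del z^*)z,\\
\bar\del z^*\wedge\del z=-q\,\del z\wedge\bar\del z^*-(q^2-1)\del z^*\wedge\bar\del z,
\end{gather*}
in agreement with \cite[Cor.~3.4]{BM}.
\end{example}

\begin{remark}\label{remsurj}
By Proposition~\ref{proppres} and (\ref{gens}), $\Omega$ is generated by $B$, $\del B$ and $\bar\del B$. A differential calculus is often required, as in \cite{BS}, to be generated by $B$ and $\extd B$ alone. The proof in \cite{BM} does not address this condition, and in fact $\Omega$ fails it for every $V\ne0$. To see this, note that $\Omega$ is graded by word length in $F$, that $\extd$ preserves length, and that $\extd1=0$. The length $1$ part of $B(\extd B)B$ is therefore $\{v_-+v_+: v\in V\}$, whereas that of $\Omega^1$ is $V_-\oplus V_+$. So \cite[Thm.~3.3]{BM} has to be read with the definition in Section~\ref{secpre}.
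\end{remark}

\section{Extension to braided categories and bar categories}\label{seccat}

The theorem is stated in \cite{BM} for comodules, but the double complex without $*$ is constructed there in an Abelian braided category, and bar categories are indicated as the general setting for $*$. Our proof covers these settings, because the letter $t$ in it only serves to name morphisms.

We assume that $\tens$ is additive and exact in each variable. All algebras are regarded as objects graded by word length, so only finite direct sums occur. Recall from \cite{bar} that a bar category has a functor $X\mapsto\overline X$ with coherent natural isomorphisms $\Upsilon:\overline{X\tens Y}\to\overline Y\tens\overline X$ and ${\rm bb}:X\to\overline{\overline X}$. It is {\em strong} if ${\rm bb}$ is monoidal, as is the case for comodules. A braiding is of real type if $\Upsilon\,\overline{\Psi_{X,Y}}=\Psi_{\overline Y,\overline X}\Upsilon$. A star object has a morphism $\star:V\to\overline V$ with $\overline\star\,\star={\rm bb}$, and this is the meaning of `antilinear involution' here.

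\begin{proposition}
Let $V$ be an object of an Abelian braided category as above, for example a comodule over a coquasitriangular Hopf algebra over any field.
\begin{enumerate}
\item $\Omega$ is a factorisable double complex, with graded derivations $\del,\bar\del$ given on generators by (\ref{gens}).
\item If the category is a $\C$-linear strong bar category with braiding of real type and $V$ is a star object, then all of Theorem~\ref{thm} holds.
\end{enumerate}
\end{proposition}
\begin{proof}
Read $t\mapsto t_{i_1\cdots i_n}$ as the inclusion of a summand $V^{\tens n}\to F$, each $r_{ij}$ as a morphism $V\tens V\to F$, and subspaces as subobjects. The proofs of Proposition~\ref{proppres}, Lemma~\ref{lemfac}, (\ref{drel}) and (\ref{dK}) then apply as written. Exactness gives $\ker([n-1]!\tens\id)=K_{n-1}\tens V$, so the second claim of Lemma~\ref{lemK} holds and $\bar\del$ descends to $\Omega$.

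(1) In the absence of $*$, we define $\del$ on $F$ by (\ref{gens}) and check it directly. It kills the three families without a label $0$, while
\[ \del\, r_{+0}=-r_{+-},\qquad \del\, r_{0-}=r_{--},\qquad \del\, t_{0\cdots0}\equiv(D'_nt)_{-0\cdots0}\pmod I, \]
where $D'_n=\id+\Psi_1+\Psi_1\Psi_2+\cdots+\Psi_1\cdots\Psi_{n-1}$. Applying $s_k\mapsto s_{n-k}$ to the decomposition of $S_n$ in Lemma~\ref{lemK} gives $[n]!=(\id\tens[n-1]!)D'_n$. Hence $D'_nK_n\subseteq V\tens K_{n-1}$ and $\del$ descends. As before, $\del^2$, $\bar\del^2$ and $\del\bar\del+\bar\del\del$ are derivations vanishing on generators.

(2) Put $\dagger=\Upsilon^{-1}\star^{\tens n}:V^{\tens n}\to\overline{V^{\tens n}}$, with $\Upsilon$ iterated. Strongness gives $\overline\dagger\,\dagger={\rm bb}$, so (\ref{starF}) defines a graded involution $F\to\overline F$. Naturality of $\Psi$ and the real type condition give (\ref{psidag}) in the form $\dagger\,\Psi_k=\overline{\Psi_{n-k}}\,\dagger$. The bar functor is an equivalence, hence additive and exact. Thus $\dagger\,[n]!=\overline{[n]!}\,\dagger$ and $\dagger$ maps $K_n$ to $\overline{K_n}$. Now (\ref{starrel}) shows that $*$ maps $I$ to $\overline I$, and the last paragraph of the proof of Theorem~\ref{thm} completes the argument.
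\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} E.~Beggs and S.~Majid, Complex structure on quantum-braided planes, arXiv:2409.05253 (2024). Numbering refers to version 1.

\bibitem{QRG} E.J.~Beggs and S.~Majid, {\em Quantum Riemannian Geometry}, Grundlehren der mathematischen Wissenschaften 355, Springer (2020).

\bibitem{bar} E.J.~Beggs and S.~Majid, Bar categories and star operations, Algebr. Represent. Theory 12 (2009) 103--152.

\bibitem{BS} E.~Beggs and S.P.~Smith, Non-commutative complex differential geometry, J. Geom. Phys. 72 (2013) 7--33.

\bibitem{BK} A.~Borowiec and V.K.~Kharchenko, First order optimum calculi, arXiv:q-alg/9501024.

\bibitem{CHMW} B.L.~Cerchiai, R.~Hinterding, J.~Madore and J.~Wess, The geometry of a $q$-deformed phase space, arXiv:math/9807123.

\bibitem{FM} G.~Fiore and J.~Madore, The geometry of the quantum Euclidean space, arXiv:math/9904027.

\bibitem{Ma:fre} S.~Majid, Free braided differential calculus, braided binomial theorem, and the braided exponential map, J. Math. Phys. 34 (1993) 4843--4856.

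\bibitem{Ma:book} S.~Majid, {\em Foundations of Quantum Group Theory}, Cambridge University Press (1995).

\bibitem{Ma:hod} S.~Majid, Hodge star as braided Fourier transform, Algebr. Represent. Theory 20 (2017) 695--733; arXiv:1511.00190.

\bibitem{OZ} O.~Ogievetsky and B.~Zumino, Reality in the differential calculus on $q$-Euclidean spaces, Lett. Math. Phys. 25 (1992) 121--130.

\bibitem{PW} W.~Pusz and S.L.~Woronowicz, Twisted second quantization, Rep. Math. Phys. 27 (1989) 231--257.

\bibitem{SSV} S.~Sinel'shchikov, A.~Stolin and L.~Vaksman, Differential calculi on some quantum prehomogeneous vector spaces, arXiv:math/0606499.

\bibitem{WZ} J.~Wess and B.~Zumino, Covariant differential calculus on the quantum hyperplane, Nucl. Phys. B Proc. Suppl. 18B (1990) 302--312.

\bibitem{Wor} S.L.~Woronowicz, Differential calculus on compact matrix pseudogroups (quantum groups), Commun. Math. Phys. 122 (1989) 125--170.

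\end{thebibliography}
\end{document}
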